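\documentclass[review]{elsarticle}
\usepackage{fullpage}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\mX}{\mathfrak{X}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Tr}{\mathbb{T}\mathrm{r}}
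\newcommand{\vt}{\mathbf{t}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\wS}{\widehat{S}}
\newcommand{\wG}{\widehat{G}}
\newcommand{\wpartial}{\widehat{\partial}}

\begin{document}

\begin{frontmatter}

\title{Marks, 2-Characters, and Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{keyword}
2-group, 2-character, Burnside ring, surface group, Schur multiplier
\MSC[2010] Primary 18D05 Secondary 19A22, 20C25
\end{keyword}

\begin{abstract}
Rumynin and Wendland proved that the Ganter-Kapranov 2-characters of a 2-group are marks of its Burnside ring.
We extend their theorem from the torus to surfaces of any genus, and prove its converse.
For every finite 2-group we find the exact least genus in which all complex marks are 2-characters.
It is also the least genus in which 2-characters determine 2-representations.
It equals the sectional rank of the fundamental group, or exceeds it by one in explicitly described cases.
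\end{abstract}

\end{frontmatter}

Ganter and Kapranov attach to a 2-representation of a finite group a function on commuting pairs, its 2-character \cite{GK}.
Rumynin and Wendland carry this over to the 2-group of a crossed module $\sK$.
Their main theorem says that evaluation of the 2-character at a point is a mark of the generalised Burnside ring of $\sK$, provided that $\pi=\pi_1(\sK)$ is finite of order invertible in the ground field \cite[Theorem 5.2]{RW}.
Over $\bC$ the marks determine a 2-representation \cite{GRR,RW}, whereas the Ganter-Kapranov 2-characters do not \cite{Os}.
So some marks are missed.

A commuting pair is a torus, and there are 2-characters for closed surfaces of every genus.
We show that they are marks too, and we determine exactly which genus is needed to obtain all the marks.
Let $s$ be the sectional rank of $\pi$, the largest $k$ such that $C_p^k$ is a section of $\pi$ for some prime $p$. Put
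$$
\gamma(\pi)=
\begin{cases}
s+1 & \mbox{if $\pi$ has a section $C_p^s\rtimes\{\pm1\}$ for some odd prime $p$,}\\
2 & \mbox{if $s=1$ and $\pi$ is not abelian,}\\
s & \mbox{otherwise.}
\end{cases}
$$
Our main result is Theorem~\ref{main}. For a finite 2-group over $\bC$ it says that the following are equivalent:
\begin{itemize}
\item the marks are precisely the 2-characters of genus $g$;
\item the 2-characters of genus $g$ determine 2-representations up to equivalence;
\item $g\geq\gamma(\pi)$.
\end{itemize}
In particular, the answer depends neither on $\pi_2(\sK)$ nor on the Postnikov invariant, and the Ganter-Kapranov 2-characters suffice exactly when $\pi$ is cyclic.

Several earlier results are close to ours.
Rumynin and Young reformulate the 2-characters of \cite{RW} geometrically and extend them to Real 2-representations \cite{RY}.
Huang, Xu and Zhang recover a 2-representation of a finite 2-group from its categorical character, an algebra in a Drinfeld centre \cite{HXZ}.
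The surface invariants that we use come from homotopy quantum field theory \cite{Tu1,ST}.
Kobayashi and Barkeshli, following Davydov \cite{Da}, show that no single genus distinguishes the 2-cocycles of all finite groups \cite{KB}.
Dunfield and Thurston show that every class in the Schur multiplier of a given finite group is represented by an epimorphism from a surface group of large genus \cite[Section 6]{DT}.
The bounds of Nikolov and Segal on products of commutators \cite{NS1} would make this genus polynomial in $s$.
Our contribution is the exact threshold.

Section~\ref{s1} fixes the notation for 2-representations and marks.
In Section~\ref{s2} we show that a 2-character of any genus is a mark, for any crossed module over any field (Theorem~\ref{char_mark}).
This is the easy direction.
The same section reduces the converse to a question about surfaces in subgroups of $\pi$.

In Section~\ref{s3} we explain why genus below $\gamma(\pi)$ is insufficient, and draw two consequences from the absence of these obstructions.
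Section~\ref{s4} counts lifts of a surface through a normal subgroup, using a variant of a formula of Turaev \cite{Tu2}.

Section~\ref{s5} is the core of the paper.
It shows that in genus $\gamma(P)$ every class in $H_2(P)$ is represented by a surface generating $P$.
The scheme of the induction is borrowed from Segal \cite{Se} and Nikolov and Segal \cite{NS1}.
Through the results quoted, the proof depends on the classification of finite simple groups.

We prove the main theorem in Section~\ref{s6}.
Section~\ref{s7} gives examples, including some that explain its hypotheses.

\section{2-Representations and marks}
\label{s1}

We write ${}^ab=aba^{-1}$ and $[a,b]=aba^{-1}b^{-1}$.
For a group $E$ we denote by $E'$ its derived subgroup, by $Z(E)$ its centre, by $d(E)$ its least number of generators, and by $H_2(E)$ its second integral homology.
A {\em section} of $E$ is a quotient of a subgroup.
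For a tuple $\vt=(a_1,b_1,\ldots,a_g,b_g)\in E^{2g}$ we put
$$
c(\vt)=[a_1,b_1]\cdots[a_g,b_g].
$$

Let $\bK$ be a field and $\sK=(H\xrightarrow{\partial}G)$ a crossed module.
Throughout, $\pi=\pi_1(\sK)=G/\partial(H)$ and $\pi_2(\sK)=\ker\partial$.
A subgroup $P\leq\pi$ has an inverse image $G_P\leq G$ and gives the crossed module $\sK_P=(H\rightarrow G_P)$.

A 2-representation of $\sK$ assigns to each $a\in G$ an invertible matrix of vector spaces \cite[Section 1]{RW}.
Such a matrix has one non-zero entry in each row, and this entry is a line.
Thus a 2-representation $\Theta$ amounts to the following data:
\begin{enumerate}
\item a finite right $\pi$-set $X$, whose size is the {\em degree} of $\Theta$;
\item a line $L_x(a)$ for each $x\in X$ and $a\in G$;
\item isomorphisms $L_x(a)\otimes L_{xa}(b)\rightarrow L_x(ab)$, forming an associative product with units $1_x\in L_x(1)$;
\item isomorphisms $L_x(a)\rightarrow L_x(\partial(h)a)$, $\ell\mapsto h\cdot\ell$, forming an action of $H$ such that
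$$
(h\cdot\ell)(h'\cdot\ell')=(h\,{}^ah')\cdot(\ell\ell')
\quad\mbox{for } \ell\in L_x(a),\ \ell'\in L_{xa}(b).
$$
\end{enumerate}
We extend the product by zero to $\bigoplus_{x,a}L_x(a)$.
A non-zero $\ell\in L_x(a)$ has an inverse $\ell^{-1}\in L_{xa}(a^{-1})$.

Let $\Phi(P)$ be the abelian group, under the tensor product, of equivalence classes of degree one 2-representations of $\sK_P$.
The non-zero vectors of such a 2-representation $\Psi$ form a central extension $\wG_P$ of $G_P$ by $\bK^\times$.
The formula $\wpartial(h)=h\cdot1$ defines a homomorphism $\wpartial:H\rightarrow\wG_P$ lifting $\partial$, and
\begin{equation}
\label{equiv}
h\cdot\widehat a=\wpartial(h)\,\widehat a,\qquad
\widehat a\,\wpartial(h)\,\widehat a^{-1}=\wpartial({}^ah)
\end{equation}
for any lift $\widehat a$ of $a\in G_P$.
If $\bK^\times$ has a complement in $\wG_P$ containing $\wpartial(H)$, then $\Psi$ is trivial: the complement gives bases of the lines in which all the structure constants are $1$.
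For an arbitrary $\Theta$ and a fixed point $x\in X^P$, the lines $L_x(a)$ with $a\in G_P$ form an element $\Theta_x\in\Phi(P)$.

We need the structure theorem \cite[Theorem 3.7]{RW}.
Every 2-representation is uniquely a direct sum of irreducible ones, namely those with transitive $X$.
If $\Theta$ is irreducible and $P$ is the stabiliser of $x\in X$, then $\Theta$ is induced from $\Psi=\Theta_x\in\Phi(P)$.
We write $\Theta=\langle\Psi,P\rangle$. The pair $(\Psi,P)$ is unique up to conjugacy.

Let $\bB_\bK(\sK)$ be the Grothendieck ring of 2-representations with coefficients in $\bK$.
The irreducible 2-representations form its basis.
For finite $\pi$ it is the generalised Burnside ring \cite[Proposition 4.2]{RW}.
A subgroup $P\leq\pi$ and a homomorphism $\alpha:\Phi(P)\rightarrow\bK^\times$ define the {\em mark}
$$
f_P^\alpha:\bB_\bK(\sK)\rightarrow\bK,\qquad
f_P^\alpha(\Theta)=\sum_{x\in X^P}\alpha(\Theta_x),
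$$
an algebra homomorphism.
For $\Theta=\langle\Psi,Q\rangle$ the fixed points are the cosets $Qt$ with ${}^tP\leq Q$, and $\Theta_{Qt}$ is the pull-back of $\Psi$ under conjugation by $t$.
So this agrees with the definition in \cite{GRR,RW} when $|\pi|$ is finite and invertible in $\bK$.

\section{2-Characters of higher genus}
\label{s2}

A {\em surface of genus $g\geq0$} in $\sK$ is a pair
$$
\sigma=(\vt;h),\qquad \vt=(a_1,b_1,\ldots,a_g,b_g)\in G^{2g},\quad h\in H,\quad \partial(h)\,c(\vt)=1.
$$
Let $\bar\vt\in\pi^{2g}$ be the image of $\vt$, and $P(\sigma)\leq\pi$ the subgroup generated by its entries.

The categorical trace of $b\in G$ on a 2-representation $\Theta$ is $\Tr(b)=\bigoplus_{xb=x}L_x(b)$.
Define a linear form $\tau$ on $\Tr(1)$ by $\tau(1_x)=1$.
Then $(v,v')\mapsto\tau(vv')$ is a perfect pairing between $\Tr(b)$ and $\Tr(b^{-1})$.
Let $(e_j)$ and $(e^j)$ be dual bases.
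An element $a\in G$ gives the conjugation map
$$
\Gamma_a:\Tr(b)\rightarrow\Tr({}^ab),\qquad
\Gamma_a(v)=\sum_{x\in X}\ell_x(a)\,v\,\ell_x(a)^{-1},
$$
where $\ell_x(a)\in L_x(a)$ are arbitrary non-zero vectors.
As in homotopy quantum field theory \cite{Tu1}, we form the handle elements and multiply them:
$$
\eta(a,b)=\sum_j\Gamma_a(e_j)\,e^j\in\Tr([a,b]),\qquad
\mX_\Theta(\sigma)=\tau\big(h\cdot(\eta(a_1,b_1)\cdots\eta(a_g,b_g))\big).
$$
The empty product is $\sum_x1_x$.
We call $\mX(\sigma):\Theta\mapsto\mX_\Theta(\sigma)$, extended linearly to $\bB_\bK(\sK)$, a {\em 2-character of genus $g$}.
For $g=1$ the number $\mX_\Theta(a,b;h)$ is the trace of the operator $v\mapsto h\cdot\Gamma_a(v)$ on $\Tr(b)$.
This is the Ganter-Kapranov 2-character, denoted $\mX_\Theta(b,a,h)$ in \cite[Section 5]{RW}.

If $P(\sigma)\leq P$, then $\sigma$ is a surface in $\sK_P$, and it defines a homomorphism
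$$
\alpha_\sigma:\Phi(P)\rightarrow\bK^\times,\qquad
\alpha_\sigma(\Psi)=\wpartial(h)\,c(\widehat\vt),
$$
where $\widehat\vt$ is any lift of $\vt$ to the central extension given by $\Psi$.

\begin{theorem}
\label{char_mark}
Let $\sigma$ be a surface in a crossed module $\sK$, and $P=P(\sigma)$. Over any field,
$$
\mX(\sigma)=f_P^{\alpha_\sigma}.
$$
\end{theorem}
\begin{proof}
Use the dual bases $\ell_x(b)$ and $\ell_x(b)^{-1}$, where $xb=x$.
The vector $\Gamma_a(\ell_x(b))$ lies in $L_y({}^ab)$, where $y=xa^{-1}$ is fixed by ${}^ab$.
Its product with $\ell_x(b)^{-1}$ vanishes unless $y=x$. Hence
$$
\eta(a,b)=\sum_{x=xa=xb}[\ell_x(a),\ell_x(b)].
$$
Summands belonging to different points multiply to zero, so
$$
\mX_\Theta(\sigma)
=\sum_{x\in X^P}\tau\Big(h\cdot\prod_{i=1}^g[\ell_x(a_i),\ell_x(b_i)]\Big)
=\sum_{x\in X^P}\alpha_\sigma(\Theta_x).
$$
\end{proof}

To go in the opposite direction we need to understand the set
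$$
\sM(P)=\{\alpha_\sigma\mid\sigma\mbox{ is a surface in }\sK_P\}\subseteq\Hom(\Phi(P),\bK^\times).
$$
A surface in a {\em group} $P$ is a tuple $\vt\in P^{2g}$ with $c(\vt)=1$.
It is the same as a homomorphism $\pi_1(\Sigma_g)\rightarrow P$, where $\Sigma_g$ is the closed oriented surface of genus $g$.
The image of the fundamental class is its {\em class} $[\vt]\in H_2(P)$.
We call the surface {\em generating} if the homomorphism is onto.
In Hopf's formula $H_2(F/R)=(R\cap F')/[F,R]$, the class is represented by the value of $c$ on any lift of $\vt$ to the free group $F$.

\begin{lemma}
\label{homol}
Let $P\leq\pi$.
\begin{enumerate}
\item $\sM(P)$ is a subgroup of $\Hom(\Phi(P),\bK^\times)$.
If $\bK$ is algebraically closed, it separates the elements of $\Phi(P)$.
\item Let $\sigma=(\vt;h)$ be a surface in $\sK_P$.
Let $\vt'$ be a tuple in $G_P$ whose image in $P$ is a surface, of any genus, of class $[\bar\vt]\in H_2(P)$.
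Then there is a surface $\sigma'=(\vt';h')$ with $\alpha_{\sigma'}=\alpha_\sigma$ on $\Phi(P)$.
\item If $\bK$ is algebraically closed and the groups $P$ and $\pi_2(\sK)$ are finite, then $\sM(P)=\Hom(\Phi(P),\bK^\times)$.
\end{enumerate}
\end{lemma}
\begin{proof}
{\bf 1.}
The concatenation $(\vt,\vt';h'h)$ of two surfaces gives $\alpha_\sigma\alpha_{\sigma'}$.
The reversed surface $(b_g,a_g,\ldots,b_1,a_1;h^{-1})$ gives $\alpha_\sigma^{-1}$.

Suppose that $\alpha_\sigma(\Psi)=1$ for all $\sigma$.
This says that $\bK^\times$ embeds into the abelian group $\wG_P/\wpartial(H)\wG_P'$.
Being divisible, $\bK^\times$ has a complement there.
Its inverse image is a complement to $\bK^\times$ in $\wG_P$ containing $\wpartial(H)$.
So $\Psi$ is trivial.

{\bf 2.}
Let $F$ be the free group on the set $G_P$, and $R$ the kernel of $F\rightarrow P$.
Regard $\vt$ and $\vt'$ as tuples in $F$. By Hopf's formula,
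$$
c(\vt')=\Big(\prod_j[f_j,r_j]^{\epsilon_j}\Big)\,c(\vt),\qquad f_j\in F,\ r_j\in R,\ \epsilon_j=\pm1.
$$
Let $x_j$ and $\partial(h_j)$ be the images of $f_j$ and $r_j$ in $G_P$, and put $k=\prod_j({}^{x_j}h_j\,h_j^{-1})^{\epsilon_j}\in H$.
Given $\Psi\in\Phi(P)$, lift $F\rightarrow G_P$ to $\wG_P$.
Then $r_j$ goes to a scalar multiple of $\wpartial(h_j)$, so (\ref{equiv}) gives $c(\widehat\vt')=\wpartial(k)\,c(\widehat\vt)$.
Since $k$ does not depend on $\Psi$, we can take $h'=hk^{-1}$.

{\bf 3.}
By Part 2, $|\sM(P)|\leq|H_2(P)|\,|\pi_2(\sK)|$.
By Part 1, $\Phi(P)$ embeds into $\Hom(\sM(P),\bK^\times)$.
Hence $\Phi(P)$ is finite and
$|\Phi(P)|\leq|\sM(P)|\leq|\Hom(\Phi(P),\bK^\times)|\leq|\Phi(P)|$.
\end{proof}

It follows that all genera together lose no information, even for an infinite 2-group.

\begin{prop}
\label{separate}
Let $\bK$ be algebraically closed.
Suppose that $\bK$ has characteristic zero, or that $|\pi|$ is finite and invertible in $\bK$.
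Then for each non-zero $\xi\in\bB_\bK(\sK)$ there is a surface $\sigma$ with $\mX(\sigma)(\xi)\neq0$.
\end{prop}
\begin{proof}
Write $\xi=\sum_j\lambda_j\langle\Psi_j,P_j\rangle$ with distinct basis elements and $\lambda_j\neq0$.
We may assume that $P=P_1$ has the least index among the $P_j$.
There are coefficients $\mu_\Psi\in\bK$, almost all zero, such that
$$
f_P^\alpha(\xi)=\sum_{\Psi\in\Phi(P)}\mu_\Psi\,\alpha(\Psi)\quad\mbox{for all }\alpha.
$$
A $P$-fixed point of any $\langle\Psi_j,P_j\rangle$ has stabiliser exactly $P$.
So only $j=1$ contributes to $\mu_{\Psi_1}$.
Its contribution is $\lambda_1$ times the index of $P$ in the stabiliser of the pair $(\Psi_1,P)$, which is non-zero in $\bK$.
By Lemma~\ref{homol}, distinct $\Psi$ give distinct characters of the group $\sM(P)$.
These are linearly independent, so $f_P^{\alpha_\sigma}(\xi)\neq0$ for some surface $\sigma$ in $\sK_P$.

Adding a handle $(a,1)$ with $a\in G_P$ does not change $\alpha_\sigma$.
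After finitely many additions, $P(\sigma)$ and $P$ have the same fixed points on all the finite sets $P_j\backslash\pi$.
Then $\mX(\sigma)(\xi)=f_P^{\alpha_\sigma}(\xi)$ by Theorem~\ref{char_mark}.
\end{proof}

\section{Obstructions}
\label{s3}

For an odd prime $p$ let $D_{p,k}=C_p^k\rtimes\{\pm1\}$, where $-1$ acts by inversion.
The number $\gamma(P)$ of a finite group $P$, defined in the introduction, is the least $g\geq0$ such that
\begin{enumerate}
\item[(a)] $P$ has no section $C_p^{g+1}$ for any prime $p$,
\item[(b)] $P$ has no section $D_{p,g}$ for any odd prime $p$,
\item[(c)] $g\geq2$ if $P$ is not abelian.
\end{enumerate}
These conditions persist when $g$ is increased or $P$ is replaced by a section.

\begin{prop}
\label{lower}
If $\pi$ is finite and $g<\gamma(\pi)$, then some subgroup $P\leq\pi$ has no generating surface of genus $g$ and class $0\in H_2(P)$.
\end{prop}
\begin{proof}
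Suppose that every subgroup has such a surface. Then so does every section.
If $g=0$, then $\pi$ is trivial and $\gamma(\pi)=0$. Let $g\geq1$.
Condition (c) holds because $\pi_1(\Sigma_1)$ is abelian.

Let $Q$ be a section, and $V$ the module $\bF_p$ on which $Q$ acts through $\{\pm1\}$.
An epimorphism $\pi_1(\Sigma_g)\rightarrow Q$ embeds $H^1(Q,V)$ into $H^1(\Sigma_g,V)$.
By Poincar\'e duality, the cup product is a non-degenerate form on the latter space.
If the class of the epimorphism is zero, the image is totally isotropic. Hence
$$
2\dim H^1(Q,V)\leq\dim H^1(\Sigma_g,V).
$$
For $Q=C_p^k$ and trivial $V$ this reads $2k\leq2g$.
For $Q=D_{p,k}$ and the sign module it reads $2k\leq2g-2$.
So (a) and (b) hold too, contrary to $g<\gamma(\pi)$.
\end{proof}

The sections in (a) and (b) turn out to control the cohomology of all simple modules.

\begin{lemma}
\label{cohom}
Let $g\geq2$, and let $E$ be a finite group with $\gamma(E/Z(E))\leq g$.
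Let $V$ be a non-trivial simple $\bF_pE$-module, and $q=|\End_E(V)|$. Then
$$
|H^1(E,V)|\,|H^1(E,V^*)|\leq|V|^{2g-2},
$$
and the inequality is strict if $|V|>q$.
\end{lemma}
\begin{proof}
If $Z(E)$ acts non-trivially on $V$, both cohomology groups vanish.
Otherwise $\Hom_E(Z(E),V)=0$, and similarly for $V^*$, so we can replace $E$ by $P=E/Z(E)$.
Write $q=p^e$ and $|V|=q^n$. Dimensions are taken over $\bF_q$.
Let $C$ be the kernel of the action of $P$ on $V$, and $k=\dim\Hom_P(C,V)$.
Then $C$ maps onto $V^k$, so condition (a) and the inflation-restriction sequence give
$$
kne\leq g,\qquad \dim H^1(P,V)\leq k+\dim H^1(P/C,V).
$$

Let $n\geq2$. It suffices to show that $\dim H^1(P,V)<(g-1)n$, since the same argument applies to $V^*$.
Aschbacher and Guralnick prove that the first cohomology of a faithful simple module is smaller than the module \cite[Theorem A]{AG}.
Thus $\dim H^1(P,V)\leq k+n-1$, which is enough if $k\leq(g-2)n$.
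As $k\leq g/2$, this covers $g\geq3$, and also $k=0$.
The remaining case is $g=n=2$, $k=e=1$.
An irreducible subgroup of $\GL_2(p)$ has order prime to $p$ or contains $\SL_2(p)$.
In either case it has a normal subgroup of order prime to $p$ without non-zero fixed vectors.
So $H^1(P/C,V)=0$ and $\dim H^1(P,V)\leq1<2$.

Let $n=1$. Then $P/C\leq\bF_q^\times$ has order prime to $p$.
So it suffices to show that $k+k^*\leq2g-2$, where $k^*=\dim\Hom_P(C,V^*)$.
If $V\not\cong V^*$ as $\bF_pP$-modules, then $C$ maps onto $V^k\oplus(V^*)^{k^*}$, and $k+k^*\leq g\leq2g-2$.
If $V\cong V^*$ and $e\geq2$, then $k^*=k\leq g/2\leq g-1$.
If $V\cong V^*$ and $e=1$, then $p$ is odd and $P/C=\{\pm1\}$.
Now $P$ maps onto $D_{p,k}$, and (b) gives $k^*=k\leq g-1$.
\end{proof}

Recall that every non-abelian finite simple group contains $C_2^2$.

\begin{lemma}
\label{simple2}
A non-abelian finite simple group $S$ with $\gamma(S)\leq2$ is isomorphic to $\PSL_2(p)$ for a prime $p\geq5$.
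\end{lemma}
\begin{proof}
The group $S$ has 2-rank two.
By \cite{ABG} it is $\PSL_2(q)$, $\PSL_3(q)$ or $\PSU_3(q)$ with $q=p^e$ odd, or one of $\PSU_3(4)$, $A_7$, $M_{11}$.

The group $\PSL_2(p^e)$ contains $C_p^e$.
For $e=2$ it contains $D_{p,2}$, because $-1$ is a square in $\bF_{p^2}$.
The groups $A_7$ and $M_{11}$ contain $A_6\cong\PSL_2(9)$.
In $\PSL_3(q)$ and $\PSU_3(q)$ the upper unitriangular subgroup $U$ has an elementary abelian quotient $U/U'$ of order $q^2$.
This excludes $\PSU_3(4)$.
For odd $q$ the involution $\mathrm{diag}(-1,1,-1)$ inverts $U/U'$, which gives a section $D_{p,2}$.
\end{proof}

\section{Counting lifts}
\label{s4}

In this section and the next one, all characters of finite groups are complex.
Let $N$ be a normal subgroup of a finite group $E$, and let $\vt\in E^{2g}$ with $g\geq1$.
For $\vu\in N^{2g}$ we denote by $\vu\vt$ the componentwise product. The function
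$$
\varphi_\vt(y)=|N|^{1-2g}\;|\{\vu\in N^{2g}\mid c(\vu\vt)=y\,c(\vt)\}|,\qquad y\in N,
$$
has mean value $1$.
We use the norm $\|\varphi\|^2=|N|^{-1}\sum_y|\varphi(y)|^2$.
For closed surfaces, the computation behind the next lemma is Turaev's extension of the Frobenius-Mednykh formula \cite{Tu2}.

\begin{lemma}
\label{fourier}
Let $I$ be the set of non-trivial irreducible characters of $N$ fixed by all the entries of $\vt$. Then
$$
|\varphi_\vt(y)-1|\leq\sum_{\chi\in I}\chi(1)^{2-2g},\qquad
\|\varphi_\vt-1\|^2=\sum_{\chi\in I}\chi(1)^{2-4g}.
$$
\end{lemma}
\begin{proof}
Let $\rho$ be an irreducible unitary representation of $N$, with character $\chi$ and degree $n$.
Let $T_\rho(\vt)$ be the average of $\rho(c(\vu\vt)c(\vt)^{-1})$ over $\vu$.
We claim that $T_\rho(\vt)$ is $n^{-2g}$ times a unitary operator if the entries of $\vt$ fix $\chi$, and zero otherwise.

First let $\vt=(a,b)$.
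The elements $r=aba^{-1}$ and $r'=[a,b]a^{-1}=ra^{-1}r^{-1}$ generate $\langle a,b\rangle$.
Putting $x={}^av$, we have
$$
[ua,vb]\,[a,b]^{-1}=u\,x\,({}^ru)^{-1}({}^{r'}x)^{-1}.
$$
By Schur's lemma, the average over $u$ vanishes unless $r$ fixes $\chi$, and the average over $x$ vanishes unless $r'$ fixes $\chi$.
If both fix $\chi$, choose unitary $A$ and $B$ with $\rho({}^ru)=A\rho(u)A^{-1}$ and $\rho({}^{r'}x)=B\rho(x)B^{-1}$.
Averaging over $u$ gives
$$
n^{-1}\tr(\rho(x)A)\;A^{-1}B\rho(x)^{-1}B^{-1}.
$$
The average of $\tr(\rho(x)A)\rho(x)^{-1}$ over $x$ is $n^{-1}A$.
So $T_\rho(a,b)=n^{-2}A^{-1}BAB^{-1}$.

In general, $T_\rho(\vt)=\prod_iT_{\rho_i}(a_i,b_i)$, where $\rho_i$ is the twist of $\rho$ by $[a_1,b_1]\cdots[a_{i-1},b_{i-1}]$.
If the first $i-1$ factors are non-zero, then $\rho_i\cong\rho$.
This proves the claim.
The lemma follows from Fourier inversion and Plancherel's formula:
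$$
\varphi_\vt(y)=\sum_\rho\dim\rho\;\tr\big(T_\rho(\vt)\rho(y)^{-1}\big),\qquad
\|\varphi_\vt\|^2=\sum_\rho\dim\rho\;\tr\big(T_\rho(\vt)T_\rho(\vt)^*\big).
$$
\end{proof}

For the rest of the section $S$ is a non-abelian finite simple group and $\wS$ is its universal central extension.
Let $m$ be the least degree of a non-trivial irreducible character of $\wS$, and put
$$
\varepsilon=\sum_{1\neq\chi\in\Irr(\wS)}\chi(1)^{-2}.
$$
A crude bound will do, but it must hold without exceptions.

\begin{lemma}
\label{zeta}
$\varepsilon\leq(m^2-1)/2$.
\end{lemma}
\begin{proof}
Let $\kappa$ denote the number of conjugacy classes.
Since $\varepsilon\leq(\kappa(\wS)-1)/m^2$, it is sufficient that
\begin{equation}
\label{classes}
\kappa(\wS)\leq1+m^2(m^2-1)/2.
\end{equation}
For $m=3,4,5,6$ the right hand side is $37,121,301,631$.

{\em Small degree.}
If $m\leq4$, then $S$ is $A_5$, $A_6$, $\PSL_2(7)$, $A_7$ or $\PSU_4(2)$ \cite{Bl}.
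For $A_5$ the non-trivial degrees are $2,2,3,3,4,4,5,6$, so $\varepsilon<1$.
For the other four, $(m,\kappa(\wS))$ is $(3,31)$, $(3,11)$, $(4,40)$, $(4,34)$ \cite{Atlas}.
From now on $m\geq5$.

{\em Lie type with non-exceptional multiplier.}
Here $\wS$ is the group of fixed points of a Steinberg endomorphism of a simply connected simple algebraic group of rank $r$.
Let $q$ be the absolute value of the eigenvalues of this endomorphism on the character lattice.
Then $\kappa(\wS)\leq27.2\,q^r$ by \cite[Theorem 1.1]{FG}, and the bounds of \cite{LS} give $m\geq(q^r-1)/2$.
So $\kappa(\wS)\leq27.2\,(2m+1)$, which implies (\ref{classes}) for $m\geq5$.

{\em Alternating groups of degree $n\geq8$.}
Here $m\geq7$, so it suffices to show that $\varepsilon\leq24$.
Let $z_n=\sum_{\lambda\vdash n}n_\lambda^{-2}$, where $n_\lambda$ are the character degrees of $\Sym(n)$.
For $n\geq5$ the rectangular partitions contribute at most $2+(n-2)/(n-1)^2\leq9/4$.
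If $\lambda$ has $j\geq2$ removable boxes, the branching rule and convexity give
$n_\lambda^{-2}\leq j^{-3}\sum_\mu n_\mu^{-2}$,
where $\mu$ is obtained from $\lambda$ by removing a box.
A partition $\mu$ with $i$ removable boxes arises from $i+1$ partitions $\lambda$, each with at least $i-1$ removable boxes.
Since $(i+1)/\max(2,i-1)^3\leq1/2$, we get $z_n\leq9/4+z_{n-1}/2$.
Starting from $z_4<9/2$, this gives $z_n\leq9/2$.

Hence the non-trivial characters of $A_n$ contribute at most $8(z_n-2)\leq20$ to $\varepsilon$.
There are at most $\kappa(A_n)\leq2^{n-1}$ faithful irreducible characters of $\wS$.
Each has degree at least $2^{\lfloor(n-2)/2\rfloor}$ \cite{HH}, so together they contribute at most $4$.

{\em The remaining groups.}
These are the sporadic groups, the Tits group, and
\begin{gather*}
\PSL_3(4),\ \PSU_4(3),\ \PSU_6(2),\ \Sp_6(2),\ \Omega_7(3),\ \Omega_8^+(2),\\
{}^2B_2(8),\ G_2(3),\ G_2(4),\ F_4(2),\ {}^2E_6(2).
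\end{gather*}
We use the tables of \cite{Atlas}.
All these groups have $m\geq6$.
With two exceptions, $\kappa(\wS)\leq|H_2(S)|\,\kappa(S)\leq631$.
For ${}^2E_6(2)$ we have $\kappa(\wS)\leq12\cdot126$ and $m\geq8$, which gives (\ref{classes}).
For $\PSU_4(3)$, at most $16$ irreducible characters lie over each of the $32$ central characters of order divisible by $3$, and at most $20$ over each of the other $4$.
So $\kappa(\wS)\leq592$.
\end{proof}

We combine this with a theorem of Menezes, Quick and Roney-Dougal \cite{MQR}: for any $a,b\in\Aut(S)$, the proportion of $(u,v)\in S^2$ with $\langle ua,vb\rangle\geq S$ is at least $53/90$.
They state it as the conditional probability of generating $\langle a,b,S\rangle$, given generation modulo $S$.
By Gasch\"utz's lemma \cite{Ga}, this probability is the same for every generating pair of cosets.

\begin{lemma}
\label{one_factor}
Let $\wS$ be a normal subgroup of a finite group $Y$.
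Let $g\geq3$, $\vt\in Y^{2g}$ and $y\in\wS$.
Then there are at least $\frac4{45}|\wS|^{2g-1}$ tuples $\vu\in\wS^{2g}$ such that $c(\vu\vt)=y\,c(\vt)$ and the group generated by the first two entries of $\vu\vt$ induces all inner automorphisms of $S$.
\end{lemma}
\begin{proof}
Split $\vt$ into its first handle $\vt_1$ and the rest $\vt_2$.
Define $\psi$ in the same way as $\varphi_{\vt_1}$, counting only the pairs with the required generation property.
Then $0\leq\psi\leq\varphi_{\vt_1}$, and the mean value of $\psi$ is at least $53/90$.
The number of our tuples, divided by $|\wS|^{2g-1}$, is
$$
\frac1{|\wS|}\sum_{x\in\wS}\psi(x)\,\varphi_{\vt_2}\big(c(\vt_1)^{-1}x^{-1}y\,c(\vt_1)\big)
\;\geq\;\frac{53}{90}-\|\varphi_{\vt_1}\|\,\|\varphi_{\vt_2}-1\|
$$
by the Cauchy-Schwarz inequality.
Lemma~\ref{fourier} gives $\|\varphi_{\vt_1}\|^2\leq1+\varepsilon$.
As $\vt_2$ has at least two handles, it also gives $\|\varphi_{\vt_2}-1\|^2\leq\varepsilon/m^4$.
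By Lemma~\ref{zeta}, the product of the two norms is at most $(\varepsilon+\frac12)/m^2\leq\frac12$.
Finally, $\frac{53}{90}-\frac12=\frac4{45}$.
\end{proof}

\begin{lemma}
\label{many_factors}
Let $N$ be a perfect normal subgroup of a finite group $E$, with $N/Z(N)=S_1\times\cdots\times S_k$ and all $S_i\cong S$.
Let $g\geq3$, and suppose that the entries of $\vt\in E^{2g}$ generate a group permuting the $S_i$ transitively.
Call $\vu\vt$ {\em large} if the stabiliser of $S_1$ in $\langle\vu\vt\rangle$ induces all inner automorphisms of $S_1$.
Then for each $y\in N$ there are at least $\frac4{45}|N|^{2g-1}$ large tuples $\vu\vt$ with $c(\vu\vt)=y\,c(\vt)$.
\end{lemma}
\begin{proof}
Both largeness and the element $c(\vu\vt)c(\vt)^{-1}$ depend only on $\vu$ and on the automorphisms of $N$ induced by $\vt$.
These automorphisms lift to the universal central extension $\wS^k$ of $N$.
The statement for $\wS^k$, summed over the preimages of $y$, gives the statement for $N$.
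So we may assume that
$$
N=\wS^k,\qquad E=N\rtimes\Aut(N)=Y\wr\Sym(k),\qquad Y=\wS\rtimes\Aut(\wS).
$$

Let $\Sigma$ be the surface of genus $g$ with one boundary circle, and with a base point on this circle.
A tuple $\vu\vt$ is a homomorphism $\pi_1(\Sigma)\rightarrow E$ sending the boundary to $c(\vu\vt)$.
The action on the $k$ factors does not depend on $\vu$, and defines a connected $k$-sheeted cover $\Sigma'$ of $\Sigma$.
If $\Sigma'$ has genus $g'$ and $r\leq k$ boundary circles, then
\begin{equation}
\label{euler}
2g'+r-2=k(2g-1).
\end{equation}
In particular, $g'\geq g\geq3$.

Let $\Pi$ be the fundamental groupoid of $\Sigma'$ on the $k$ preimages of the base point.
Homomorphisms $\pi_1(\Sigma)\rightarrow Y\wr\Sym(k)$ with the given permutation action are the same as functors $\Pi\rightarrow Y$.
The tuples $\vu\vt$ correspond to all the lifts of one fixed functor $\Pi\rightarrow Y/\wS$.
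The $k$ points cut the boundary of $\Sigma'$ into $k$ arcs.
To prescribe $c(\vu\vt)$ is to prescribe the values of the lift on these arcs.

The groupoid $\Pi$ has a free basis consisting of standard loops $x_1,y_1,\ldots,x_{g'},y_{g'}$ at the first point, $r-1$ paths from that point to the other boundary circles, and all the arcs except one.
The omitted arc equals $\omega\,[x_1,y_1]\cdots[x_{g'},y_{g'}]\,\omega'$, where $\omega$ and $\omega'$ are words in the paths and the other arcs.

Give the $k-1$ arcs their prescribed values, and lift the $r-1$ paths arbitrarily.
By Lemma~\ref{one_factor}, there are at least $\frac4{45}|\wS|^{2g'-1}$ ways to lift the loops so that the omitted arc has its prescribed value and $\langle x_1,y_1\rangle$ induces all inner automorphisms of $S_1$.
The resulting tuples are large.
By (\ref{euler}), their number is at least $\frac4{45}|\wS|^{2g'+r-2}=\frac4{45}|N|^{2g-1}$.
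\end{proof}

\section{Generating surfaces}
\label{s5}

We can now show that the obstructions of Section~\ref{s3} are the only ones.

\begin{theorem}
\label{lifting}
Let $g\geq2$, and let $E$ be a finite group with $d(E/E')\leq g$ and $\gamma(E/Z(E))\leq g$.
Then every $w\in Z(E)\cap E'$ equals $c(\vt)$ for some tuple $\vt\in E^{2g}$ generating $E$.
\end{theorem}
\begin{proof}
The hypotheses pass to quotients, so we use induction on $|E|$.
If $E$ is nilpotent, it is generated by $g$ elements $a_1,\ldots,a_g$.
Every element of $E'$ then has the form $[a_1,b_1]\cdots[a_g,b_g]$ by Stroud's lemma (see \cite[Section 1]{NS2}).
So assume that $E$ is not nilpotent.

\smallskip
{\bf 1.} {\em The set-up.}
Let $N$ be minimal among the non-trivial normal subgroups with $[N,E]=N$.
Let $Z$ be the intersection of $N$ with the hypercentre of $E$. Then $Z\neq N$.
If a normal subgroup $K$ of $E$ is properly contained in $N$, the series $K\geq[K,E]\geq[[K,E],E]\geq\ldots$ reaches $1$ by minimality, so $K\leq Z$.
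Thus $N/Z$ is a non-central chief factor.
The hypercentre commutes with the last term of the lower central series, so $Z\leq Z(N)$.
Let $\Lambda$ be the group of $E$-invariant linear characters of $Z$.

By induction there is $\vt\in E^{2g}$ with $\langle\vt\rangle N=E$ and $c(\vt)\in Nw$.
A {\em solution} is a tuple $\vu\vt$ with $\vu\in N^{2g}$ and $c(\vu\vt)=w$.
The {\em weight} of a set of solutions is its size divided by $|N|^{2g-1}$.

A solution that does not generate $E$ lies in a maximal subgroup $M$ with $MN=E$.
Put $D=M\cap N$. We claim that $Z\leq D$.
Otherwise $E=MZ$, so that $N=DZ$ and $D$ is normal in $E$.
Since $D\neq N$, we get $D\leq Z$ and $N=Z$, a contradiction.

If $\vt'$ is a solution in $M$, then $M=\langle\vt'\rangle D$, and all the solutions in $M$ lie in $D^{2g}\vt'$.
By Lemma~\ref{fourier} applied to $D$, the weight of the solutions in $M$ is at most
\begin{equation}
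\label{weight}
|N:D|^{1-2g}\;|\Irr(D)^M|,
\end{equation}
where $\Irr(D)^M$ is the set of $M$-invariant irreducible characters.
Note that $\Irr(Z)^M=\Lambda$.

\smallskip
{\bf 2.} {\em Suppose that $V=N/Z$ is abelian.}
It is a non-trivial simple $\bF_pE$-module for some $p$. Put
$$
q=|\End_E(V)|,\qquad \delta=|H^1(E/N,V)|,\qquad \delta^*=|H^1(E/N,V^*)|.
$$
Let $\Lambda_0\leq\Lambda$ consist of the characters trivial on $N'$, and let $\nu=|\Lambda:\Lambda_0|$.
Pontryagin duality gives an exact sequence of $E/N$-modules
$$
0\rightarrow V^*\rightarrow(N/N')^*\rightarrow(Z/N')^*\rightarrow0.
$$
The middle term has no non-zero invariants because $[N,E]=N$.
So $\Lambda_0$ embeds into $H^1(E/N,V^*)$, and $|\Lambda_0|\leq\delta^*$.

Each $\lambda\in\Lambda$ gives an invariant alternating form $\lambda([x,y])$ on $V$.
It is non-degenerate if $\lambda\notin\Lambda_0$.
In that case exactly one irreducible character of $N$ lies over $\lambda$, and it has degree $|V|^{1/2}$.
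An $E$-invariant irreducible character over $\lambda\in\Lambda_0$ is linear, hence trivial.
By Lemma~\ref{fourier}, the weight of all solutions is at least
\begin{equation}
\label{all}
1-(\nu-1)\,\delta^*\,|V|^{1-g}.
\end{equation}

For $M$ as in Step 1, $D/Z$ is a proper submodule of $V$.
So $D=Z$, and $M/Z$ is a complement to $V$ in $E/Z$.
If $E/Z$ does not split over $V$, all solutions therefore generate $E$.
If it splits, there are $|V|\delta$ complements.
By (\ref{weight}), the weight of the non-generating solutions is then at most
\begin{equation}
\label{bad}
\nu\,\delta\,\delta^*\,|V|^{2-2g}.
\end{equation}
Inflation gives $\delta\leq|H^1(E,V)|$ and $\delta^*\leq|H^1(E,V^*)|$.
In the split case we have more:
\begin{equation}
\label{gain}
q\,\delta=|H^1(E/Z,V)|\leq|H^1(E,V)|.
\end{equation}

If $\nu=1$, then (\ref{all}) equals $1$.
In the split case (\ref{bad}) is at most $1/q$, by (\ref{gain}) and Lemma~\ref{cohom}.
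So there is a generating solution.

Let $\nu>1$. Then $V\cong V^*$ and $\delta=\delta^*$.
There are $q$ invariant $\bF_p$-bilinear forms on $V$, so $\nu\leq q$.
Put $\theta=\delta|V|^{1-g}$.
In the non-split case it suffices to show that $\theta\leq1/q$, for then (\ref{all}) is positive.
In the split case it suffices to show that $\nu\theta<1$, for then
$$
(\nu-1)\theta+\nu\theta^2<\nu\theta<1,
$$
so that (\ref{all}) exceeds (\ref{bad}).

If $|V|>q$, Lemma~\ref{cohom} gives $|H^1(E,V)|<|V|^{g-1}$, and both sides are powers of $q$.
Hence $\theta\leq1/q$. In the split case (\ref{gain}) improves this to $\theta\leq1/q^2$, as required.

It remains to treat $|V|=q$.
Here $\nu<q$.
Indeed, if $\beta$ is a non-zero invariant form and $\beta(x,ty)$ is alternating for every $t\in\bF_q$, then each $x\neq0$ is orthogonal to $\bF_qx=V$, which is impossible.
Moreover, $E/Z$ splits over $V$.
To see this, take $\lambda\in\Lambda\setminus\Lambda_0$ and let $C$ be the centraliser of $N/\ker\lambda$ in $E$.
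Non-degeneracy gives $C\cap N=Z$.
The action of $e\in C_E(V)$ on $N/\ker\lambda$ is determined by the character $x\mapsto\lambda([e,x])$ of $V$.
By non-degeneracy again, some element of $N$ gives the same character. So $C_E(V)=NC$.
Thus $E/C$ is an extension of $V$ by a subgroup of $\bF_q^\times$.
It splits by the Schur-Zassenhaus theorem, and the inverse image of a complement is a complement to $V$ in $E/Z$.
Now (\ref{gain}) and Lemma~\ref{cohom} give $\theta\leq1/q$, so $\nu\theta<1$.

\smallskip
In the two remaining steps $N/Z\cong S^k$ for a non-abelian simple group $S$.
Then $N'\not\leq Z$, so $N$ is perfect, and $Z=Z(N)$.
Since $S^k$ is a section of $E/Z(E)$ containing $C_2^{2k}$, we have $2k\leq g$.

\smallskip
{\bf 3.} {\em Suppose that $g\geq3$.}
By Lemma~\ref{many_factors}, the large solutions have weight at least $4/45$.
The group $Z$ is a quotient of $Z(\wS)^k$, whose factors are permuted transitively by $E$.
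An invariant character is determined by its values on the first factor, so
$$
|\Lambda|\leq|H_2(S)|\leq|S|/30.
$$
The last inequality is read off from the list of Schur multipliers \cite{Atlas}.

Let $M$ be a maximal subgroup containing a large solution.
The projection of $D/Z$ to $S_1$ is then normal in $S_1$.
As $M$ permutes the factors transitively, either $D=Z$ or $D/Z$ projects onto every factor.

Suppose that $D=Z$.
We have $Z(E)\leq M$, since otherwise $E=MZ(E)$ and $N\leq E'\leq M$.
So $M$ is the inverse image of a complement to $S^k$ in $E/(Z\cdot Z(E))$.
The Sylow subgroups of this quotient are generated by $g$ elements.
By the theorem of Guralnick and Lucchini \cite{Gu,Lu}, the quotient itself is generated by $g+1\leq2g-2$ elements.
Hence there are at most $|S|^{k(2g-2)}$ complements.
By (\ref{weight}), the solutions in all such $M$ have total weight at most
$$
|S|^{k(2g-2)}\,|S|^{k(1-2g)}\,|\Lambda|\leq1/30.
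$$

Suppose that $D/Z$ projects onto every factor.
By Scott's lemma \cite{Sc}, it is the product of diagonal subgroups on the blocks of a partition of the factors.
The blocks are permuted transitively by $M$, and $D\neq N$.
So $D/Z\cong S^l$ with $1\leq l\leq k/2$.
The subgroup $D$ is not normal in $N$, so it determines $M=N_E(D)$.
As $S$ is generated by two elements, $D/Z$ is generated by $k$ elements.
This leaves at most $|S|^{k^2}$ possibilities for $M$.
For each of them $|\Irr(D)^M|\leq|\Lambda|\,|S|^{k/2}$ and $|N:D|\geq|S|^{k/2}$.
Since $g\geq2k$ and $k\geq2$, their total weight is at most
$$
|S|^{k^2}\,|S|^{(1-4k)k/2}\,|\Lambda|\,|S|^{k/2}
\leq\frac{|S|^{1+k-k^2}}{30}\leq\frac1{1800}.
$$
As $\frac1{30}+\frac1{1800}<\frac4{45}$, some large solution generates $E$.

\smallskip
{\bf 4.} {\em Suppose that $g=2$.}
Then $k=1$, and $N$ is $\PSL_2(p)$ or $\SL_2(p)$ by Lemma~\ref{simple2}.
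Let $C=C_E(N)$. The group $L=E/C$ is $\PSL_2(p)$ or $\PGL_2(p)$.
The section
$$
NC/(Z\cdot Z(E))\cong S\times C/(Z\cdot Z(E))
$$
of $E/Z(E)$ does not involve $C_2^4$.
So $C$ is soluble, and hence so is $E/N$.

The automorphisms of the free group of rank four that fix the word $c$ induce all of $\Sp_4(\bZ)$ on its abelianisation \cite[Chapter 6]{FM}.
This group is transitive on the non-zero vectors modulo $2$.
Applying such an automorphism to $\vt$, we may assume that $b_1,a_2,b_2\in NC$.
Multiplying these entries by elements of $N$, we may assume that they lie in $C$.
Then $c(\vt)\in C$, so $y=w\,c(\vt)^{-1}$ lies in $N\cap C=Z$.

Write $y=[u_2,v_2]$ with $u_2\in N\setminus Z$ and $v_2\in N$.
For $y=1$ take $v_2=1$; for $y=-1\in\SL_2(p)$ use a quaternion subgroup.
In a finite group whose proper quotients are all cyclic, every non-trivial element belongs to a generating pair \cite[Theorem 1]{BGH}.
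Apply this to the image of $u_2$ in $L$.
The other generator lies in the same coset of $S$ as the image of $a_1$, because both generate the group $L/S$ of order at most two.
So there is $u_1\in N$ such that the images of $u_1a_1$ and $u_2$ generate $L$. Put
$$
\vt'=(u_1a_1,\;b_1,\;u_2a_2,\;v_2b_2).
$$
Since $N$ and $C$ commute, $c(\vt')=[u_2,v_2]\,c(\vt)=w$.
The group $K=\langle\vt'\rangle$ satisfies $KN=KC=E$.
The last term of its derived series lies in $N$ and maps onto $S$.
As $N$ is perfect, this term is $N$. Hence $K=E$.
\end{proof}

\begin{cor}
\label{upper}
Let $P$ be a finite group and $g\geq\gamma(P)$.
Then every element of $H_2(P)$ is the class of a generating surface of genus $g$.
\end{cor}
\begin{proof}
If $g=0$, then $P$ is trivial. If $g=1$, then $P$ is cyclic and $H_2(P)=0$.
For $g\geq2$ take a Schur cover $E$ of $P$.
Its kernel lies in $Z(E)\cap E'$ and is identified with $H_2(P)$.
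Under this identification, the class of a surface in $P$ is the value of $c$ on any of its lifts to $E$.
Now $E/E'\cong P/P'$ is generated by $g$ elements, and $E/Z(E)$ is a quotient of $P$.
So Theorem~\ref{lifting} applies.
\end{proof}

\section{Marks as 2-characters}
\label{s6}

We come to the main theorem.
Unless stated otherwise, $\pi_2(\sK)$ may be infinite.

\begin{theorem}
\label{main}
Let $\sK$ be a crossed module with finite $\pi=\pi_1(\sK)$.
Let $\bK$ be an algebraically closed field in which $|\pi|$ is invertible.
The following statements about an integer $g\geq0$ are equivalent:
\begin{enumerate}
\item[(1)] $g\geq\gamma(\pi)$.
\item[(2)] Every 2-character of any genus is equal to a 2-character of genus $g$.
\item[(3)] The 2-characters of genus $g$ separate the elements of $\bB_\bK(\sK)$.
\end{enumerate}
If $\pi_2(\sK)$ is finite, they are also equivalent to
\begin{enumerate}
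\item[(4)] The marks of $\bB_\bK(\sK)$ are precisely the 2-characters of genus $g$.
\end{enumerate}
If $\bK$ has characteristic zero, they are also equivalent to
\begin{enumerate}
\item[(5)] Any two 2-representations with the same 2-character values on all surfaces of genus $g$ are equivalent.
\end{enumerate}
The implications (1)$\Rightarrow$(2) and, for finite $\pi_2(\sK)$, (1)$\Rightarrow$(4) do not need $|\pi|$ to be invertible.
\end{theorem}
\begin{proof}
{\em (1)$\Rightarrow$(2) and (1)$\Rightarrow$(4):}
Let $P\leq\pi$, and let $\sigma=(\vt;h)$ be a surface in $\sK_P$.
Since $\gamma(P)\leq g$, Corollary~\ref{upper} gives a generating surface in $P$ of genus $g$ and class $[\bar\vt]$.
By Part 2 of Lemma~\ref{homol}, it lifts to a surface $\sigma'$ in $\sK_P$ with $\alpha_{\sigma'}=\alpha_\sigma$.
As $P(\sigma')=P$, Theorem~\ref{char_mark} gives
$$
f_P^{\alpha_\sigma}=\mX(\sigma').
$$
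Thus every mark $f_P^\alpha$ with $\alpha\in\sM(P)$ is a 2-character of genus $g$.
Now (2) follows from Theorem~\ref{char_mark}, and (4) follows from that theorem and Part 3 of Lemma~\ref{homol}.
We have not used the invertibility of $|\pi|$.

{\em (4)$\Rightarrow$(2)} is Theorem~\ref{char_mark}, and {\em (2)$\Rightarrow$(3)} is Proposition~\ref{separate}.

{\em (3)$\Rightarrow$(5):}
In characteristic zero, the class of a 2-representation in $\bB_\bK(\sK)$ determines the multiplicities of its irreducible summands.

{\em (3)$\Rightarrow$(1) and (5)$\Rightarrow$(1):}
Let $g<\gamma(\pi)$, and take the subgroup $P$ of Proposition~\ref{lower}.
An element
$$
\Psi\in H^2(P,\bK^\times)=\Hom(H_2(P),\bK^\times)
$$
gives a central extension of $P$.
For $Q\leq P$ its pull-back to $G_Q$, with $\wpartial(h)=(\partial(h),1)$, defines $\Psi_Q\in\Phi(Q)$.
On a surface $\sigma=(\vt;h)$ in $\sK_Q$ we have $\alpha_\sigma(\Psi_Q)=\Psi([\bar\vt])$.
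Let $\mu$ be the M\"obius function of the subgroup lattice of $P$.
Imitating the idempotents of the ordinary Burnside ring \cite{Gl}, we put
$$
\xi=\sum_{\Psi\in H^2(P,\bK^\times)}\ \sum_{Q\leq P}\mu(Q,P)\,|Q|\,\langle\Psi_Q,Q\rangle.
$$
For any surface $\sigma=(\vt;h)$ in $\sK$, Theorem~\ref{char_mark} gives
$$
\mX(\sigma)(\xi)
=\sum_{t\in\pi}\ \sum_{{}^tP(\sigma)\leq Q\leq P}\mu(Q,P)\sum_\Psi\Psi([{}^t\bar\vt])
=\sum_{t\in\pi,\ {}^tP(\sigma)=P}\ \sum_\Psi\Psi([{}^t\bar\vt]).
$$
The order of $H_2(P)$ is invertible in $\bK$, as its prime divisors divide $|P|$.
So the last inner sum is $|H_2(P)|$ if $[{}^t\bar\vt]=0$, and zero otherwise.
By the choice of $P$, all 2-characters of genus $g$ vanish on $\xi$.

On the other hand, take $\sigma=(a_1,1,\ldots,a_d,1;1)$, where the images of the $a_i$ generate $P$.
Then $\mX(\sigma)(\xi)=|N_\pi(P)|\,|H_2(P)|\neq0$.
Hence $\xi\neq0$ and (3) fails.
The coefficients of $\xi$ are integers, so $\xi$ is a difference of two 2-representations.
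These violate (5).
\end{proof}

\section{Examples}
\label{s7}

We start with the case of the torus, over $\bC$.

\begin{cor}
Let $\pi$ be finite.
The Ganter-Kapranov 2-characters determine the 2-representations of $\sK$ if and only if $\pi$ is cyclic.
\end{cor}
\begin{proof}
By (a) and (c), $\gamma(\pi)\leq1$ forces $\pi$ to be cyclic.
A cyclic group satisfies (a), (b) and (c) with $g=1$.
\end{proof}

For instance, let $H=1$ and $G=\langle a,b\rangle=C_2^2$.
Let $Q_1,Q_2,Q_3$ be its subgroups of order two, and $\Psi$ the non-trivial element of $\Phi(G)$.
The 2-representations
$$
\langle1,G\rangle\boxplus\langle\Psi,G\rangle\boxplus\langle1,1\rangle
\quad\mbox{and}\quad
\langle1,Q_1\rangle\boxplus\langle1,Q_2\rangle\boxplus\langle1,Q_3\rangle
$$
both take the values $6$, $2$, $0$ on tori generating subgroups of order $1$, $2$, $4$.
On the surface $(a,1,b,1)$ of genus two their values are $2$ and $0$.

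If $\pi$ is non-cyclic, and is nilpotent or of odd order, then $\gamma(\pi)=\max(s,2)$.
The group $A_6$ has $s=2$ but contains $D_{3,2}$, so $\gamma(A_6)=3$.
The genus can be smaller than the number of generators: $C_7^k\rtimes C_3$, with a faithful scalar action and $k\geq2$, needs $k+1$ generators, yet $\gamma=k$.
The symmetric groups of degrees $3$, $4$ and $5$ have $\gamma=2$.
They occur as component groups in the 2-Lusztig Conjecture of \cite{GRR,RW}.
For these groups the conjectured equivalence of 2-representations can therefore be tested on surfaces of genus two.

Finally, three examples explain the hypotheses of Theorem~\ref{main}.
Over the real numbers, the non-trivial element of $H^2(C_2,\mathbb{R}^\times)$ is an abelian extension, so no surface distinguishes it from the trivial one.
If $H=1$, $G$ is a $p$-group and $\bK$ is algebraically closed of characteristic $p$, then the only mark is the degree modulo $p$, so (2) and (4) already hold for $g=0$.
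For $\sK=(\bZ\rightarrow1)$ over $\bC$ we have $\Phi(1)=\bC^\times$, and $\sM(1)$ consists of the power maps.
Complex conjugation then gives a mark that is not a 2-character of any genus, so (4) can fail for infinite $\pi_2(\sK)$.

\end{document}
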